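\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title[Non-formal Sasaki--Einstein $7$-manifolds]
{Non-formal Sasaki--Einstein $7$-manifolds: a proof without models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53C25, 55P62, 55S30}
\keywords{Sasaki--Einstein manifolds, formality, Massey products, del Pezzo surfaces}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Fino, Kovalev and Mu\~noz that, for $3\leq k\leq 8$, a suitable circle bundle over $(\CP^2\#\,k\overline{\CP}{}^2)\times S^2$ is a non-formal simply connected Sasaki--Einstein $7$-manifold with $b_2=k+1$. Non-formality follows from one explicit $3$-form and one integral, with no algebraic model of the base or of the bundle. We also correct the Euler class in the original statement.
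\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Sasaki--Einstein manifold is a Riemannian manifold whose metric cone is K\"ahler and Ricci-flat. In dimension $7$, the simply connected ones carry nearly parallel $\G_2$-structures \cite{FKMS}. This is also the first dimension in which a simply connected compact manifold can fail to be formal \cite{NM}. A Sasaki--Einstein metric does not prevent this failure: by \cite[Theorem 3.2]{BFMT}, the circle bundle $Q(1,1,1)$ over $S^2\times S^2\times S^2$ is non-formal.

In \cite[Theorem 4.2]{FFKM}, Fern\'andez, Fino, Kovalev and Mu\~noz obtained further examples $S_k$, $3\leq k\leq 8$, as circle bundles over $X_k=P_k\times S^2$, where $P_k$ is a del Pezzo surface of degree $9-k$. Their proof of non-formality has three stages. First, the formality of compact K\"ahler manifolds \cite{DGMS} allows one to replace the forms on $X_k$ by the ring $H^*(X_k)$. Next, the theory of models of fibrations gives a model of $S_k$. Finally, a Massey product is computed in this model, and the cohomology of the model in degrees $3$ and $5$ shows that the product has no indeterminacy and is non-zero.

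There are other routes to non-formality in the literature. The manifold $S_k$ fibres over $P_k$ with fibre a rational homology $3$-sphere. Fibrations of this kind are treated in the proof of \cite[Theorem 1.1]{FIM} on $3$-Sasakian manifolds, and Zhou \cite[Theorem 1.2]{Zhou} has a general result on sphere bundles with Euler class of top degree. These arguments also start from the formality of the base and a model of the fibration. A formality criterion for all simply connected compact Sasakian $7$-manifolds is given in \cite{MT}.

Our aim is to prove the theorem with none of the three stages above. We use only that a form on $P_k$ of degree greater than $4$, or on $S^2$ of degree greater than $2$, is zero. This reduces a Massey product in the de Rham complex of $S_k$ to a single term, which is then detected by an integral (Proposition~\ref{prop:main}). The Einstein metric comes from the theorems of Tian--Yau and Kobayashi, as it does in \cite{FK, FKMS, FFKM}, and we claim nothing new for that part.

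Several ingredients have earlier sources. The identity \eqref{eq:theta} is the version for forms of a difference of squares used in cohomology in \cite{FFKM}. Massey products of orthogonal classes from a $4$-dimensional base appear in \cite{FIM, FFKM}. Cavalcanti \cite{Cav} detects a Massey product on a circle bundle by using a connection form and pairing with a fourth class. That such a pairing can remove the indeterminacy is explained in \cite{Taylor} and \cite[\S 1.5]{CN}.

One point in the statement of \cite[Theorem 4.2]{FFKM} needs correcting (we refer throughout to the arXiv version). There the Euler class is to be chosen from the family \eqref{eq:family} below. We prove the topological assertions for that family, but none of its members gives a Sasaki--Einstein manifold (Remark~\ref{rem:euler}). With the Euler class $c_1(X_k)$, all the conclusions hold for every $3\leq k\leq 8$ (Theorem~\ref{th:main}).

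Sections \ref{sec:SE} and \ref{sec:massey} state the standard facts that we use, and Section \ref{sec:proof} contains the proof.

\section{Circle bundles and Sasaki--Einstein structures}\label{sec:SE}

Manifolds are connected and without boundary, and cohomology is real unless other coefficients are shown. Forms and classes keep their names when pulled back by a projection.

Let $S\to X$ be a principal circle bundle over a compact oriented manifold, and let $F$ be a closed $2$-form representing its Euler class. Then $S$ has a $1$-form $\eta$, a normalized connection form, such that
\begin{equation}\label{eq:eta}
d\eta=F,\qquad \int_S\eta\we\mu=\int_X\mu
\end{equation}
for every form $\mu$ of top degree on $X$, with $S$ suitably oriented (see \cite[\S 6]{BT}).

The metric will be supplied by the following two results.

\begin{theorem}[Kobayashi \cite{Kob}, see also \cite{BG}]\label{th:kob}
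Let $X$ be a compact K\"ahler--Einstein manifold of positive scalar curvature. Then the total space of the circle bundle over $X$ with Euler class $c_1(X)$ has a Sasaki--Einstein metric.
\end{theorem}

\begin{theorem}[Tian--Yau \cite{TY}]\label{th:TY}
For each $3\leq k\leq 8$, there is a blow-up $P_k$ of $\CP^2$ at $k$ points that has a K\"ahler metric $g$ with $\Ric(g)=g$.
\end{theorem}

\section{Massey products and formality}\label{sec:massey}

A manifold $M$ is \emph{formal} if a chain of quasi-isomorphisms of commutative differential graded algebras joins $(\Omega^*(M),d)$ to $(H^*(M),0)$.

Let $x_i=[\alpha_i]\in H^2(M)$, $i=1,2,3$, and suppose that $\alpha_1\we\alpha_2=d\theta$ and $\alpha_2\we\alpha_3=d\xi$. The \emph{Massey product} of these classes is
\begin{equation}\label{eq:massey}
\la x_1,x_2,x_3\ra=[\alpha_1\we\xi-\theta\we\alpha_3]\ \in\ \frac{H^5(M)}{x_1H^3(M)+x_3H^3(M)}\,.
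\end{equation}
It is independent of the choices, it is preserved by quasi-isomorphisms, and it vanishes in an algebra with zero differential, where one may take $\theta=\xi=0$. Hence a manifold with a non-zero Massey product is non-formal \cite{DGMS}.

\section{On the formality of circle bundles over $P\times S^2$}\label{sec:proof}

Let $b$ denote the positive generator of $H^2(S^2,\Z)$.

\begin{proposition}\label{prop:main}
Let $P$ be a compact oriented $4$-manifold with $b_2(P)\geq 2$. Let $S\to P\times S^2$ be the circle bundle with Euler class $h+mb$, where $h\in H^2(P,\Z)$ and $m\in\Z$. If $h^2\neq 0$ and $m\neq 0$, then $S$ is non-formal.
\end{proposition}

\begin{proof}
The intersection form of $P$ is non-degenerate on $h^\perp\neq 0$, so there is $u\in H^2(P)$ with $hu=0$ and $u^2\neq 0$. Represent $h$ and $u$ by closed forms $\omega$ and $\alpha$ on $P$, and write $\omega\we\alpha=d\xi$ with $\xi\in\Omega^3(P)$. Represent $mb$ by a form $\sigma$ on $S^2$, and take $\eta$ as in \eqref{eq:eta} with $d\eta=\omega+\sigma$.

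Put $\theta=\eta\we(\omega-\sigma)$. As $\sigma^2=0$, we have
\begin{equation}\label{eq:theta}
d\theta=(\omega+\sigma)\we(\omega-\sigma)=\omega^2 .
\end{equation}
Thus $\la h,h,u\ra$ is defined on $S$. The term $\omega\we\xi$ in \eqref{eq:massey} is a $5$-form on $P$, hence zero, so the product is represented by $-\theta\we\alpha$.

Since $u^2$ is a multiple of $h^2$ in $H^4(P)\cong\R$, it vanishes in $H^4(S)$ by \eqref{eq:theta}. Also $hu=0$, so multiplication by $u$ annihilates $hH^3(S)+uH^3(S)$. It does not annihilate $[\theta\we\alpha]$, because $\omega\we\alpha^2=0$ on $P$ and therefore
\[
-\int_S\theta\we\alpha^2=\int_S\eta\we\sigma\we\alpha^2=m\int_P\alpha^2\neq 0 .
\]
Hence $\la h,h,u\ra\neq 0$.
\end{proof}

Now let $P_k$ be as in Theorem \ref{th:TY}, and put $X_k=P_k\times S^2$. The group $H^2(P_k,\Z)$ has a basis $a,a_1,\ldots,a_k$, Poincar\'e dual to a line and to the exceptional curves. In this basis the intersection form is $\mathrm{diag}(1,-1,\ldots,-1)$, and
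\begin{equation}\label{eq:c1}
c_1(X_k)=3a-a_1-\cdots-a_k+2b .
\end{equation}

\begin{theorem}\label{th:main}
Let $3\leq k\leq 8$, and let $S_k\to X_k$ be the circle bundle with Euler class $e=h+mb$, where $h\in H^2(P_k,\Z)$, $h^2\neq 0$ and $m\neq 0$. Then the compact $7$-manifold $S_k$ is non-formal, has $b_2(S_k)=k+1$, and is simply connected if $e$ is primitive.

For $e=c_1(X_k)$, the manifold $S_k$ is a non-formal simply connected compact Sasaki--Einstein $7$-manifold with $b_2(S_k)=k+1$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:main} gives non-formality. As $X_k$ is simply connected, the Gysin sequence and the homotopy sequence of the bundle give
\[
H^2(S_k)=H^2(X_k)/\R e\cong\R^{k+1},\qquad
\pi_1(S_k)\cong\Z\big/e\big(H_2(X_k,\Z)\big),
\]
and the last group is trivial when $e$ is primitive.

The class \eqref{eq:c1} is primitive, with $h^2=9-k\neq 0$ and $m=2$. The product of the metric of Theorem \ref{th:TY} with the unit round metric on $S^2$ is K\"ahler--Einstein with Einstein constant $1$. So $S_k$ is Sasaki--Einstein for this class, by Theorem \ref{th:kob}.
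\end{proof}

\begin{remark}\label{rem:euler}
The Euler classes in \cite[Theorem 4.2]{FFKM} are the integral classes
\begin{equation}\label{eq:family}
e=N\Big(a-\sum_{i=1}^k\epsilon_ia_i+b\Big),\qquad \epsilon_i>0,\quad \sum_{i=1}^k\epsilon_i<1,
\end{equation}
with $N$ a large integer. They have $h^2=N^2(1-\sum\epsilon_i^2)>0$ and $m=N$. By Theorem \ref{th:main}, each total space $S$ is non-formal with $b_2=k+1$, and the choice $\epsilon_i=1/N$ makes it simply connected.

However, $S$ has no Sasaki--Einstein metric. To see this, let $c\in H_2(X_k,\Z)=\pi_2(X_k)$ be the class of a line in $P_k$ minus the class of the factor $S^2$. Then $e(c)=N-N=0$, so a sphere representing $c$ lifts to $S$, and hence to the universal cover $\widetilde S$. The tangent bundle of $\widetilde S$ is the pull-back of $TX_k\oplus\R$, and $c_1(X_k)(c)=3-2$ is odd. Thus $w_2(\widetilde S)\neq 0$. But a simply connected Sasaki--Einstein $7$-manifold is spin, since its cone has holonomy in $\SU(4)$. The family \eqref{eq:family} must therefore be changed, and \eqref{eq:c1} is the class to which the K\"ahler--Einstein argument of \cite{FFKM} applies.
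\end{remark}

\begin{remark}
Taking $P=S^2\times S^2$ in Proposition \ref{prop:main} shows that the circle bundle over $S^2\times S^2\times S^2$ with Euler class $(e_1,e_2,e_3)$ is non-formal whenever $e_1e_2e_3\neq 0$. This recovers the non-formality statement of \cite[Proposition 4.1]{FFKM}, and in particular the case of $Q(1,1,1)$.
\end{remark}

\end{document}
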